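\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bigoh}{\mathcal{O}}

\title{Tight Bounds for Quantified Boolean Formulas\\ with Few Existential Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{quantified Boolean formula} (QBF) problem is fixed-parameter tractable in the number $k$ of existential variables when the matrix is a CNF with clauses of bounded size $d$. The algorithm, due to Eriksson et al.\ (IJCAI 2024), takes time $2^{\bigoh(k2^k)}|\phi|$. Grigorjew and Lampis (SAT 2026) showed that the \emph{exponential-time hypothesis} (ETH) excludes time $2^{2^{o(k)}}|\phi|^{\bigoh(1)}$ for $d\geq4$. For $d=3$ their lower bound is exponential only in $k^2$.

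In this paper we give faster algorithms, and matching lower bounds under the ETH, for every $d\geq 3$. For $d=3$ the optimal dependence on $k$ is $2^{2^{\Theta(\sqrt{k\log k})}}$. For $d\geq4$ it is $2^{2^{\alpha_dk\pm\bigoh(\log^2k)}}$, where $\alpha_d<1$ and $1+\alpha_d$ is the growth rate of the Fibonacci numbers of order $d-2$. For example, $\alpha_4=0.618\ldots$ is the inverse of the golden ratio. For prefixes of the form $(\forall\exists)^q$ with $q$ fixed it is $2^{\Theta(k^{e_q})}$, where $e_q=\sum_{i=0}^q(d-2)^i$. All our algorithms are deterministic and linear in the length of the formula.
\end{abstract}

\section{Introduction}

The \emph{quantified Boolean formula} (QBF) problem asks whether a sentence $Q_1x_1\ldots Q_nx_n.\phi$ is true, where each $Q_i$ is $\forall$ or $\exists$ and $\phi$ is propositional. We call the problem QBFSAT when $\phi$ is in conjunctive normal form, and $d$-QBFSAT when moreover no clause has more than $d$ literals. It is solvable in polynomial time for $d\leq2$~\cite{APT79} and PSPACE-complete from $d=3$ onwards. This expressive power makes QBF a natural target language for tasks such as planning and verification~\cite{handbook}, and motivates the search for features of an instance that an algorithm can exploit.

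\emph{Parameterized complexity} measures such a feature by a number $k$ and asks for a \emph{fixed-parameter tractable} (FPT) algorithm, that is, one with running time $f(k)\cdot|\phi|^{\bigoh(1)}$. Most parameters that succeed for SAT fail for QBF. Bounded treewidth leaves the problem PSPACE-complete~\cite{AO14} unless the number of alternations is bounded as well~\cite{Chen04}, and so does a backdoor of constant size to 2-CNF, Horn or affine formulas~\cite{backdoors}. The primal vertex cover number does give an FPT algorithm, with a double-exponential dependence that is optimal under the \emph{exponential-time hypothesis} (ETH)~\cite{LM17}.

Eriksson, Lagerkvist, Ordyniak, Osipov, Panolan and Rychlicki~\cite{ELOOPR24} proposed the number $k$ of existential variables as a parameter. Their main theorem solves $d$-QBFSAT in time $(d2^k)^{\bigoh(d2^k)}|\phi|$, and they proved W[1]-hardness when $d$ is unbounded. The work closest to ours is that of Grigorjew and Lampis~\cite{GL26}. Under the ETH they ruled out a dependence of $2^{2^{o(k)}}$ for $d\geq4$. For formulas with prefix $\forall\exists$ they gave an algorithm with dependence $2^{\bigoh(k^{d-1}\log k)}$ and ruled out $2^{o(k^{d-1})}$. These results leave three gaps. For $d=3$ the bounds are an exponential apart. For $d\geq4$ they do not say whether the $2^k$ in the exponent can be replaced by $c^k$ with $c<2$. Finally, no tight bound is known for any fixed number of alternations.

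In this paper we close all three gaps; see Table~\ref{tab:results}. For $d\geq4$, let $\beta_d$ be the unique positive solution of
\begin{equation}\label{eq:beta}
  \beta^{-1}+\beta^{-2}+\dots+\beta^{-(d-2)}=1,
  \qquad\text{and put}\qquad \alpha_d=\beta_d-1 .
\end{equation}
Thus $\alpha_4\approx0.618$, $\alpha_5\approx0.839$ and $\alpha_6\approx0.928$. We solve $d$-QBFSAT in time $2^{2^{(\alpha_d+o(1))k}}|\phi|$ and show that under the ETH the constant $\alpha_d$ cannot be lowered. For instance, 4-QBFSAT is solvable with dependence $2^{\bigoh(1.535^k)}$ but not with $2^{\bigoh(1.534^k)}$. Clause size three behaves differently. Here the right answer is $2^{2^{\Theta(\sqrt{k\log k})}}$, so the lower bound of~\cite{GL26} does not extend to $d=3$, yet no dependence $2^{k^{\bigoh(1)}}$ is possible either. For prefixes $(\forall\exists)^q$ the right answer is $2^{\Theta(k^{e_q})}$, where
\begin{equation}\label{eq:eq}
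  e_0=1\qquad\text{and}\qquad e_q=(d-2)e_{q-1}+1 .
\end{equation}
As $e_1=d-1$, this also removes the logarithmic factor from the $\forall\exists$ algorithm of~\cite{GL26}.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{@{}lllll@{}}
\toprule
 & \multicolumn{2}{c}{Earlier work} & \multicolumn{2}{c}{This paper}\\
\cmidrule(lr){2-3}\cmidrule(l){4-5}
Case & Algorithm & Excluded & Algorithm & Excluded\\
\midrule
$d=3$ & $2^{\bigoh(k2^k)}$ \cite{ELOOPR24} & $2^{o(k^2)}$ \cite{GL26}
 & $2^{2^{\bigoh(\sqrt{k\log k})}}$ & $2^{2^{o(\sqrt{k\log k})}}$\\
$d\geq4$ & $2^{\bigoh(k2^k)}$ \cite{ELOOPR24} & $2^{2^{o(k)}}$ \cite{GL26}
 & $2^{2^{\alpha_dk+\bigoh(\log^2k)}}$ & $2^{2^{\alpha_dk-C\log^2k}}$\\
$\forall\exists$ & $2^{\bigoh(k^{d-1}\log k)}$ \cite{GL26} & $2^{o(k^{d-1})}$ \cite{GL26}
 & $2^{\bigoh(k^{d-1})}$ & as in \cite{GL26}\\
$(\forall\exists)^q$, $q\geq2$ & $2^{\bigoh(k2^k)}$ \cite{ELOOPR24} & $2^{o(k^{d-1})}$ \cite{GL26}
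 & $2^{\bigoh(k^{e_q})}$ & $2^{o(k^{e_q})}$\\
\bottomrule
\end{tabular}
\caption{Dependence on $k$ for fixed $d$ and $q$. The exclusions assume the ETH, and $C$ is a constant depending on $d$. Our results are Theorems~\ref{thm:main} and~\ref{thm:lower}.}
\label{tab:results}
\end{table}

After the definitions in Section~\ref{sec:prelim}, we develop the algorithms in Section~\ref{sec:alg}. The main question is how many variables of a universal block have to be fixed in order to make the rest of the formula false. If the answer is $w$, then about $2^w$ assignments to this block suffice, and they can be taken from a \emph{universal set}~\cite{NSS95}. Expanding the existential quantifiers shows that $w\leq d2^k$. We improve on this by counting the clauses of a minimal false formula. Each such clause is singled out by a random experiment that guesses the early existential moves and marks a sparse set of late universal variables. The counting is in the spirit of the probabilistic proof of the set-pair inequality of Bollob\'as~\cite{Bol65,AS16}, and the marking resembles random separation~\cite{CCC06}. Choosing the best border between ``early'' and ``late'' gives a recurrence whose solutions are the bounds in Table~\ref{tab:results}. To obtain linear time we use sunflowers, as in~\cite{ELOOPR24}. A consequence for \emph{quantified constraint satisfaction} is recorded in Section~\ref{sec:qcsp}.

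In Section~\ref{sec:lower} we prove the lower bounds, starting from two known ideas. Lampis and Mitsou~\cite{LM17} let the existential player select a term of a DNF by its binary address. Grigorjew and Lampis~\cite{GL26} keep the clauses short by asking the universal player to copy the address in unary, and they check the copy recursively. We add two ingredients. The address is revealed in pieces, so that the same existential variables can either continue it or point to an error in an earlier copy. This is where the Fibonacci recurrence arises. In addition, the literal that turns a clause off also carries a part of the address, which makes the recursion work with three literals per clause. Section~\ref{sec:disc} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

We mostly use the notation of~\cite{ELOOPR24}. Logarithms are binary and $[n]=\{1,\dots,n\}$. When $d$ or $q$ is said to be fixed, hidden constants may depend on it. For $d\geq4$, summing the series in~\eqref{eq:beta} gives
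\begin{equation}\label{eq:alpha}
  \alpha_d=1-\beta_d^{-(d-2)} .
\end{equation}
Since $(1+\sqrt5)/2\leq\beta_d<2$, we have $1/2<\alpha_d<1$.

\paragraph{Computational Complexity.}
We refer to~\cite{book} for parameterized complexity, and measure time on a random-access machine. The ETH asserts that for some $\varepsilon>0$, 3-SAT on $n$ variables cannot be solved in time $\bigoh(2^{\varepsilon n})$. By the sparsification lemma~\cite{IPZ01}, it implies that 3-SAT with $N$ clauses cannot be solved in time $2^{o(N)}$.

We need two standard tools. A \emph{sunflower} is a family of sets in which any two members intersect in the same set, the \emph{core}. Removing the core from a member leaves its \emph{petal}. An \emph{$(n,w)$-universal set} is a set $\cU$ of assignments to $n$ Boolean variables such that every assignment to at most $w$ of the variables extends to a member of $\cU$.

\begin{lemma}[\cite{ER60}, see also~\cite{book}]\label{lem:sunflower}
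Every family of more than $b!(s-1)^b$ sets of size $b\geq1$ contains a sunflower with $s$ members, and one can be found in polynomial time.
\end{lemma}

\begin{lemma}[\cite{NSS95}]\label{lem:universal}
For $n>w\geq1$, an $(n,w)$-universal set of size $2^{\bigoh(w)}\log n$ can be computed deterministically in time $2^{\bigoh(w)}n^{\bigoh(1)}$.
\end{lemma}

\paragraph{Quantified Boolean Formulas.}
A clause is a set of literals without a complementary pair, a CNF is a set of clauses, and a $d$-CNF has at most $d$ literals per clause. A Q$d$-CNF $\cQ.\phi$ consists of a quantifier prefix $\cQ$ and a $d$-CNF $\phi$, the \emph{matrix}. It may have free variables, in which case it defines a Boolean function of them. Otherwise it is \emph{closed}. The words existential and universal refer to bound variables only, and $C^\exists$ and $C^\forall$ denote the existential and the universal literals of a clause $C$. For a partial assignment $\tau$, we obtain $\phi[\tau]$ by deleting the satisfied clauses and the falsified literals.

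We view a closed formula as a game in which an existential and a universal player assign their variables in the order of the prefix. The existential player wins a play if it satisfies the matrix, and has a winning strategy exactly when the formula is true. Otherwise the universal player has one.

Universal variables that follow the last existential variable can be deleted from all clauses without changing the truth value. We may therefore assume that the prefix has the form
\begin{equation}\label{eq:prefix}
  \forall Y_q\,\exists X_q\,\forall Y_{q-1}\,\exists X_{q-1}\cdots\forall Y_1\,\exists X_1 ,
\end{equation}
where the blocks $X_j$ are nonempty and the blocks $Y_j$ may be empty. We say that it has $q$ \emph{rounds}, and write $k_j=|X_1|+\dots+|X_j|$. Note that blocks are numbered from the inside. Every prefix with $k\geq1$ existential variables can be written with $q=k$ and $k_j=j$.

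A \emph{certificate} for a Boolean function $f$ is a partial assignment all of whose extensions are zeros of $f$. Its size is the number of variables it assigns. The \emph{width} of $f$ is the least $w$ such that every zero of $f$ extends a certificate of size at most $w$. Equivalently, it is the least $w$ such that $f$ can be written as a $w$-CNF.

\section{Algorithms for QBFSAT}\label{sec:alg}

We first bound the width of functions defined with few existential quantifiers, and then turn the bounds into algorithms. Let $d\geq3$ and $0<k_1<\dots<k_q$ be given. For $j\in[q]$, let $W_j$ be the supremum of the widths of all functions defined by Q$d$-CNFs
\begin{equation}\label{eq:open}
  \exists X_j\,\forall Y_{j-1}\,\exists X_{j-1}\cdots\forall Y_1\,\exists X_1.\,\phi
\end{equation}
with $|X_1|+\dots+|X_i|=k_i$ for all $i\leq j$. The numbers of free and universal variables are unrestricted, so $W_j$ depends only on $d$ and $k_1,\dots,k_j$. We begin with the bound that underlies the expansion used in~\cite{ELOOPR24}.

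\begin{lemma}\label{lem:trivial}
Let $\sigma$ be a winning universal strategy for a closed Q$d$-CNF with $k$ existential variables. Then there is a set of at most $2^k$ clauses such that every play consistent with $\sigma$ falsifies one of them. Moreover, $1\leq W_j\leq d2^{k_j}$ for all $j$.
\end{lemma}
\begin{proof}
There are $2^k$ plays consistent with $\sigma$, and we select one falsified clause for each. Now let $\tau$ be a zero of the function defined by~\eqref{eq:open}. Then at most $2^{k_j}$ clauses of $\phi[\tau]$ already make the formula false. Choose for each a clause of $\phi$ from which it arises. The restriction of $\tau$ to the free variables of these clauses is a certificate of size at most $d2^{k_j}$. Finally, a unit clause on a free variable shows that $W_j\geq1$.
\end{proof}

A clause of a false closed formula is \emph{necessary} if deleting it makes the formula true. The \emph{type} of a clause $C$ is the pair $(C^\exists,\mathbf j)$, where $\mathbf j=(j_1\geq\dots\geq j_p)$ lists, for each literal of $C^\forall$, the index of the block that contains its variable. For $h\in[q]$ put
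\[
  B_h(\mathbf j)=2^{k_q-k_h}\prod_{i\,:\,j_i<h}8W_{j_i} .
\]
The next lemma is the heart of the paper. It lets us pay for the universal literals in the blocks $Y_{q-1},\dots,Y_h$ all at once, by guessing the existential moves that precede them.

\begin{lemma}\label{lem:isolate}
Let $\Psi=\exists X_q\forall Y_{q-1}\cdots\forall Y_1\exists X_1.\psi$ be a false closed Q$d$-CNF. For every type $(E,\mathbf j)$ and every $h\in[q]$, at most $B_h(\mathbf j)$ clauses of this type are necessary.
\end{lemma}
\begin{proof}
We first define a family of winning universal strategies. Let $\pi$ assign all variables preceding some block $Y_j$, and suppose that the remaining formula is false. The function of $Y_j$ defined by $\exists X_j\cdots\exists X_1.\psi[\pi]$ then has a zero, and hence a certificate of size at most $W_j$. Fix one such certificate $\gamma_\pi$ for every such $\pi$. For a partial assignment $\mu$ to the universal variables, let $\sigma_\mu$ be the following strategy. At $\pi$, it assigns the variables of $\gamma_\pi$ according to $\gamma_\pi$. Every other variable of $Y_j$ gets its value under $\mu$ if it has one, and the value $0$ otherwise. The remaining formula stays false throughout the play, so $\sigma_\mu$ is winning for every $\mu$.

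Let $J=\{j_i: j_i<h\}$, and make the following independent random choices.
\begin{itemize}
\item Choose an assignment $\xi$ to $X_q\cup\dots\cup X_{h+1}$ uniformly. It has $k_q-k_h$ variables.
\item For each $j\in J$ and $y\in Y_j$, set $\mu(y)=0$ with probability $1/(4W_j)$, set $\mu(y)=1$ with probability $1/(4W_j)$, and otherwise leave $\mu(y)$ undefined. Outside these blocks $\mu$ is undefined.
\end{itemize}
Let $\eta$ be the assignment to $Y_{q-1}\cup\dots\cup Y_h$ with which $\sigma_\mu$ answers $\xi$. (For $h=q$, both $\xi$ and $\eta$ are empty.) Call a clause $C\in\psi$ of type $(E,\mathbf j)$ \emph{hit} if every literal of $C^\forall$ is assigned false by $\eta\cup\mu$. We claim that each necessary clause $C$ of this type is the only hit clause with probability at least $1/B_h(\mathbf j)$. These events are disjoint for different $C$, so the claim implies the lemma.

Fix a winning existential strategy $\theta$ for $\Psi$ without $C$. Let $\omega$ be the total assignment obtained by playing $\theta$ against $\sigma_\mu$, and let $\gamma_j$ be the certificate used at block $Y_j$ in this play. Since both strategies win their respective games,
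\begin{equation}\label{eq:onlyC}
  \omega\text{ falsifies }C\text{ and no other clause of }\psi .
\end{equation}
Consider the following events.
\begin{itemize}
\item $A_*$: the assignment $\xi$ agrees with $\omega$.
\item $A_j$, for $j\in J$: the assignment $\mu$ falsifies all literals of $C$ over $Y_j$, and is undefined on every variable of $\gamma_j$ that does not occur in $C$.
\end{itemize}
The play up to and including $Y_h$ does not depend on $\mu$, so $\Pr[A_*]=2^{-(k_q-k_h)}$. Now take $j\in J$, and condition on $\xi$ and on the values of $\mu$ in all blocks that precede $Y_j$. This determines $\gamma_j$, the event $A_*$, and the events $A_{j'}$ with $j'>j$. If $C$ has $p_j\geq1$ literals over $Y_j$, the conditional probability of $A_j$ is at least
\[
  (4W_j)^{-p_j}\Bigl(1-\frac1{2W_j}\Bigr)^{W_j}\geq\tfrac12(4W_j)^{-p_j}\geq(8W_j)^{-p_j} .
\]
Hence all the events hold together with probability at least $1/B_h(\mathbf j)$.

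Suppose that they do. We show that $\omega$ extends $\eta\cup\mu$. It extends $\eta$ by $A_*$. Let $y\in Y_j$ be a variable on which $\mu$ is defined. If $y$ is not a variable of $\gamma_j$, then $\omega(y)=\mu(y)$ by the definition of $\sigma_\mu$. Otherwise $y$ occurs in $C$ by $A_j$. Then both $\mu$ and $\omega$ falsify its literal in $C$, and again they agree.

The clause $C$ is hit: its literals in blocks with index at least $h$ are falsified by $\omega$ and thus by $\eta$, and its other universal literals are falsified by $\mu$. If $C'$ is any hit clause, then $\omega$ falsifies $C'^{\,\forall}$, and it also falsifies $C'^{\,\exists}=E=C^\exists$. Thus $C'=C$ by~\eqref{eq:onlyC}, which proves the claim.
\end{proof}

Call a type $(E,(j_1,\dots,j_p))$ \emph{short} if $E\neq\emptyset$ and $|E|+p\leq d-1$. A short type has $p\leq d-2$, which explains the role of $d-2$ in all our bounds.

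\begin{lemma}\label{lem:recurrence}
We have $W_q\leq d\sum_{(E,\mathbf j)}\min_{h\in[q]}B_h(\mathbf j)$, where the sum ranges over the short types in which all entries of $\mathbf j$ lie in $[q-1]$.
\end{lemma}
\begin{proof}
Let $\cQ.\phi$ be of the form~\eqref{eq:open} with $j=q$, and let $\tau$ be a zero of the function it defines. Choose an inclusion-minimal $\phi'\subseteq\phi$ such that $\cQ.\phi'[\tau]$ is false, and put $\psi=\phi'[\tau]$. By minimality, $\tau$ satisfies no clause of $\phi'$, distinct clauses of $\phi'$ give distinct clauses of $\psi$, and every clause of $\psi$ is necessary in $\cQ.\psi$. The restriction of $\tau$ to the free variables occurring in $\phi'$ is a certificate. It remains to bound its size.

If a clause of $\psi$ has no existential literal, then this clause alone makes the formula false. Hence $|\phi'|=1$ and the certificate has size at most $d$. This suffices, because the sum is at least $1$. Otherwise, every clause of $\phi'$ that contains a free variable gives a necessary clause of $\psi$ of short type. Lemma~\ref{lem:isolate} bounds the number of these clauses by the sum, and each contributes at most $d$ variables to the certificate.
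\end{proof}

We now solve the recurrence, first for a fixed number of rounds.

\begin{lemma}\label{lem:rounds}
For fixed $d\geq3$ and $q\geq1$, we have $W_j=\bigoh(k^{e_j})$ for all $j\in[q]$, where $k=k_q$.
\end{lemma}
\begin{proof}
Use induction on $j$, and apply Lemma~\ref{lem:recurrence} to the innermost $j$ rounds with $h=j$. For $j=1$ the list $\mathbf j$ is empty and there are $\bigoh(k^{d-1})$ choices of $E$. For $j\geq2$ there are constantly many lists, and the types with $|E|=a$ contribute $\bigoh(k^{a+(d-1-a)e_{j-1}})$. Since $a\geq1$ and $e_{j-1}\geq1$, the exponent is at most $1+(d-2)e_{j-1}=e_j$.
\end{proof}

For arbitrary prefixes, let $w_d(k)$ be the value of $W_k$ when $k_j=j$ for all $j$.

\begin{lemma}\label{lem:width}
For $k\geq2$ we have $w_3(k)\leq2^{\bigoh(\sqrt{k\log k})}$, and $w_d(k)\leq2^{\alpha_dk+\bigoh(\log^2k)}$ for each fixed $d\geq4$.
\end{lemma}
\begin{proof}
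Put $r=d-2$ and $c=6d$, and let $\Lambda(k)=\log w_d(k)$ for $k\geq1$ and $\Lambda(0)=0$. We first show that for all $k\geq1$,
\begin{equation}\label{eq:rec}
  \Lambda(k)\leq c\log(2k)+\max_{k=j_0>j_1\geq\dots\geq j_r\geq0}\;\min_{0\leq s\leq r}
  \Bigl(k-j_s+\sum_{i=s+1}^r\Lambda(j_i)\Bigr).
\end{equation}
A short type is described by $d-1$ symbols, each of which is one of $2k$ literals, one of $k-1$ indices, or a blank. So there are at most $(3k)^{d-1}$ short types. For a list $\mathbf j$ of length $p\leq r$ and $0\leq s\leq p$, the choice $h=j_s$ gives
\[
  \log B_h(\mathbf j)\leq3r+k-j_s+\sum_{i=s+1}^p\Lambda(j_i).
\]
Padding the list with zeros to length $r$ does not change the minimum over $s$ of the right-hand side: the old terms are unchanged, and the new terms equal $3r+k$, which is at least the term for $s=p$. Since $\log d+(d-1)\log(3k)+3r\leq c\log(2k)$, Lemma~\ref{lem:recurrence} yields~\eqref{eq:rec}.

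\emph{The case $d=3$.} Fix $k$ and let $\delta=c\log(2k)$. By~\eqref{eq:rec}, every $m\in[k]$ satisfies
\[
  \Lambda(m)\leq\delta+\max_{0\leq j<m}\min\{\Lambda(j),\,m-j\}.
\]
We show by induction on the integer $t\geq1$ that, for $m\in[k]$, the inequality $\Lambda(m)>t\delta$ implies $m>\delta\binom t2$. This is clear for $t=1$. For $t\geq2$ there is a $j<m$ with $\Lambda(j)>(t-1)\delta$ and $m-j>(t-1)\delta$. In particular $j\geq1$, and so $m>\delta\binom{t-1}2+(t-1)\delta=\delta\binom t2$. For $t=\lceil\sqrt{2k/\delta}\,\rceil+1$ we have $\delta\binom t2\geq k$. Therefore $\Lambda(k)\leq t\delta\leq\sqrt{2k\delta}+2\delta=\bigoh(\sqrt{k\log k})$.

\emph{The case $d\geq4$.} Write $\alpha=\alpha_d$ and $\beta=\beta_d$. Let $G(x)=2c\log^2(2x)$ for $x\geq1/2$, and $G(x)=0$ for $0\leq x\leq1/2$. This function is nondecreasing, and
\begin{equation}\label{eq:G}
  G(k)-G(k/2)=2c(2\log k+1)\geq2c\log(2k)\qquad(k\geq1).
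\end{equation}
We prove $\Lambda(k)\leq\alpha k+G(k)$ by induction, the case $k=0$ being trivial. Let $j_1,\dots,j_r$ attain the maximum in~\eqref{eq:rec}, and let $M$ be the value of this maximum. If $M\leq\alpha k$, we are done by~\eqref{eq:G}. Otherwise the term $s=r$ gives $j_r\leq k-M<(1-\alpha)k<k/2$. For $0\leq s\leq r$ define
\[
  S_s=k-M+\sum_{i=s+1}^r\bigl(\alpha j_i+G(j_i)\bigr).
\]
The definition of $M$ and the induction hypothesis give $j_s\leq S_s$ for all $s$. Hence, for $s\geq1$,
\[
  S_{s-1}=S_s+\alpha j_s+G(j_s)\leq\beta S_s+G(j_s).
\]
Since $S_r=k-M$, we obtain $k=j_0\leq S_0\leq\beta^r(k-M)+\sum_{s=1}^r\beta^{s-1}G(j_s)$. By~\eqref{eq:alpha}, this rearranges to
\[
  M\leq\alpha k+\sum_{s=1}^r\beta^{s-1-r}G(j_s).
\]
The coefficients in this sum add up to $1$ by~\eqref{eq:beta}, and the coefficient of $G(j_r)$ is $1/\beta>1/2$. Thus $M\leq\alpha k+\frac12G(k)+\frac12G(k/2)$. Adding $c\log(2k)$ and using~\eqref{eq:G} completes the induction.
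\end{proof}

To keep the running time linear in $|\phi|$, we shrink the formula before evaluating it. The argument is the sunflower reduction of~\cite{ELOOPR24}, applied to the formula itself instead of a graph built from its expansion.

\begin{lemma}\label{lem:kernel}
Given a closed Q$d$-CNF $\cQ.\phi$ with $k$ existential variables, one can compute in time $(d2^k)^{\bigoh(d)}|\phi|$ a set $\phi'\subseteq\phi$ of at most $(d2^k)^{\bigoh(d)}$ clauses such that $\cQ.\phi$ and $\cQ.\phi'$ have the same truth value.
\end{lemma}
\begin{proof}
Let $s=2(d2^k+k)+2$. We claim that if a clause $C$ belongs to a sunflower $\cS\subseteq\phi$ with $s$ members, then deleting $C$ preserves the truth value. A true formula clearly stays true. So let $\sigma$ be a winning universal strategy, viewed as a function of the existential moves, and select at most $2^k$ clauses as in Lemma~\ref{lem:trivial}. Let $V$ consist of their variables and all existential variables, so that $|V|\leq d2^k+k$. The petals of $\cS$ are disjoint sets of literals, so each variable occurs in at most two of them. Hence some $C'\in\cS\setminus\{C\}$ has a petal that avoids $V$. Modify $\sigma$ so that it always falsifies this petal. The values on $V$ do not change, so every play still falsifies a selected clause. If that clause is $C$, then the core is falsified, and therefore so is $C'$. This proves the claim.

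If $\phi$ contains the empty clause, we output only that clause. Otherwise we read the clauses one by one into a buffer. Whenever the buffer has more than $b!(s-1)^b$ clauses of some size $b$, we find a sunflower among them by Lemma~\ref{lem:sunflower} and delete one of its members. This is safe by the claim, applied to the buffer together with the unread clauses. The buffer never has more than $(d2^k)^{\bigoh(d)}$ clauses, and the time per input clause is polynomial in this number. We output the final buffer.
\end{proof}

\begin{lemma}\label{lem:evaluate}
Given a closed Q$d$-CNF with prefix~\eqref{eq:prefix}, matrix $\phi$ and $k=k_q$, together with integers $w_j\geq W_j$ for $j\in[q]$, its truth value can be computed in time
\[
  (d2^k)^{\bigoh(d)}\cdot(dk)^{\bigoh(q)}\cdot2^{\bigoh(w_1+\dots+w_q)}\cdot|\phi| .
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:kernel} and drop the universal variables that no longer occur. There remain $n\leq(d2^k)^{\bigoh(d)}$ variables, so $\log n\leq(dk)^{\bigoh(1)}$. For each $j$, compute a $(|Y_j|,w_j)$-universal set $\cU_j$ by Lemma~\ref{lem:universal}. If $|Y_j|\leq w_j$, let $\cU_j$ contain all assignments to $Y_j$.

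Evaluate the formula recursively, trying all assignments at a block $X_j$ and only those in $\cU_j$ at a block $Y_j$. This is correct, because once the variables preceding $Y_j$ are assigned, the rest of the formula defines a function of $Y_j$ of width at most $w_j$. If this function has a zero, then it has a certificate of size at most $w_j$, and hence a zero in $\cU_j$. The recursion tree has
\[
  2^k\prod_{j=1}^q|\cU_j|\leq2^k\,(dk)^{\bigoh(q)}\,2^{\bigoh(w_1+\dots+w_q)}
\]
leaves, and we spend time $(d2^k)^{\bigoh(d)}$ per leaf.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
A closed Q$d$-CNF $\cQ.\phi$ with $k\geq2$ existential variables can be evaluated deterministically in time
\begin{enumerate}[(1)]
\item $2^{2^{\bigoh(\sqrt{k\log k})}}|\phi|$ for $d=3$;
\item $2^{2^{\alpha_dk+\bigoh(\log^2k)}}|\phi|$ for every fixed $d\geq4$;
\item $2^{\bigoh(k^{e_q})}|\phi|$ for all fixed $d\geq3$ and $q\geq1$, if $\cQ$ has $q$ rounds;
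\item $2^{\bigoh(d(2^k+\log d))}|\phi|$, with an absolute hidden constant, if $d\geq 3$ is part of the input.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case we apply Lemma~\ref{lem:evaluate}. For (1) and (2), write the prefix with $k$ rounds and let $w_j$ be the explicit upper bound on $w_d(j)$ from the proof of Lemma~\ref{lem:width}, rounded up. Summing over $j$ costs a factor of $k$ in the exponent, which the stated bounds absorb, as they absorb the factor $2^{\bigoh(k\log k)}$. For (3), take $w_j$ from Lemma~\ref{lem:rounds}. The other factors are then $2^{\bigoh(k)}$. For (4), write the prefix with $k$ rounds and take $w_j=d2^j$ from Lemma~\ref{lem:trivial}, so that $\sum_jw_j\leq2d2^k$.
\end{proof}

Part (4) improves the bound $2^{\bigoh(d2^k(k+\log d))}|\phi|$ of~\cite{ELOOPR24} even when $d$ is not fixed.

\section{The QCSP Problem}\label{sec:qcsp}

In the \emph{quantified constraint satisfaction problem} (QCSP), each variable $x$ ranges over a nonempty finite domain $D_x$, and the matrix is a conjunction of constraints given by their lists of allowed tuples. Eriksson et al.~\cite{ELOOPR24} transferred their algorithm to QCSP through a binary encoding. The same route is open to ours.

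\begin{corollary}\label{cor:qcsp}
Fix $a$ and $b$ with $ab\geq3$. For QCSP instances with $k\geq2$ existential variables, constraints of arity at most $a$ and domains of size at most $2^b$, the bounds (1)--(3) of Theorem~\ref{thm:main} hold with $d=ab$ and with $bk$ in place of $k$.
\end{corollary}
\begin{proof}
Replace each variable $x$ by $b$ Boolean variables with the same quantifier, and fix a surjection from $\{0,1\}^b$ onto $D_x$. A constraint now depends on at most $ab$ Boolean variables. Replace it by one clause for each assignment to these variables whose image violates the constraint, namely the clause falsified by exactly that assignment. By surjectivity, quantifying over the $b$ bits is equivalent to quantifying over $D_x$. The result is an equivalent Q$(ab)$-CNF of linear size, with $bk$ existential variables and the same number of rounds.
\end{proof}

We do not claim that this corollary is tight for $b\geq2$.

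\section{Lower Bounds}\label{sec:lower}

We now show that parts (1)--(3) of Theorem~\ref{thm:main} are optimal under the ETH. All three bounds come from one construction, which expresses a DNF by a Q$d$-CNF with few existential variables. As in~\cite{LM17,GL26}, the existential player gives the address of a true term and the universal player copies parts of it in unary. The following definition records which addresses are used to point into which copies.

A \emph{layout} for clause size $d$ is a finite set of \emph{nodes}, each of which is a \emph{table} or a \emph{switch}. Every node $i$ has an integer \emph{length} $\ell_i\geq0$. Every table has a \emph{rank} in $\{0,\dots,R\}$, and exactly one table, the \emph{root} $0$, has rank $0$. Every table $t$ also has a list $P(t)$ of at most $d-1$ distinct nodes. We require that
\begin{enumerate}[(a)]
\item every table in $P(t)$ has larger rank than $t$;
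\item every list contains a switch, and every switch lies in exactly one list;
\item $\ell_t=\sum_{i\in P(t)}\ell_i$ for every table $t$.
\end{enumerate}
A table may lie in several lists. By (c), we can write each $b\in\{0,1\}^{\ell_t}$ as a concatenation of strings $b_i\in\{0,1\}^{\ell_i}$, $i\in P(t)$.

Let $\chi$ be a nonempty DNF with at most $2^{\ell_0}$ terms. Repeating terms if needed, write $\chi=\bigvee_bT_{0,b}$ with $b\in\{0,1\}^{\ell_0}$. For every node $i$ other than the root, introduce an \emph{address} $a_i$, consisting of $\ell_i$ existential variables, and a \emph{vector} of variables $u_{i,b}$, $b\in\{0,1\}^{\ell_i}$. The vectors of tables are universal and those of switches are existential. The prefix $\cQ$ treats the ranks $1,\dots,R$ in this order. For each rank it quantifies first the addresses and then the vectors of the tables of that rank. It ends with one existential block that contains the addresses and vectors of all switches. The number of existential variables is thus
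\[
  K=\sum_{\text{tables }t\neq0}\ell_t+\sum_{\text{switches }i}\bigl(\ell_i+2^{\ell_i}\bigr).
\]

For a table $t\neq0$, let $T_{t,b}$ be the term consisting of the single literal $u_{t,b}$. The $d$-CNF $\phi$ has the clause
\begin{equation}\label{eq:clause}
  \lambda\vee\bigvee_{i\in P(t)}\overline{u_{i,b_i}}
\end{equation}
for every table $t$, every $b\in\{0,1\}^{\ell_t}$ and every literal $\lambda$ of $T_{t,b}$. Let $\hat a_t$ be the concatenation of the addresses $a_i$, $i\in P(t)$. Finally, let $F$ be the disjunction over all tables $t$ of the conditions
\[
  F_t:\qquad u_{i,a_i}=1\text{ for every switch }i\in P(t),\quad\text{and}\quad(t=0\text{ or }\hat a_t\neq a_t).
\]
The intended universal move is to set $u_{t,b}=1$ exactly for $b=a_t$. Under it, the existential player must exhibit a true term of $\chi$. If the universal player sets another entry to $1$, the existential player may exhibit that entry instead. Note that $F$ depends on existential variables only.

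\begin{lemma}\label{lem:layout}
The formulas $\chi$ and $\cQ.(\phi\wedge F)$ define the same function.
\end{lemma}
\begin{proof}
Fix an assignment to the variables of $\chi$. First suppose that $\chi$ is false, and let the universal player make the intended move for every table. Assume that a resulting play satisfies $\phi$ and some $F_t$. Then $u_{i,a_i}=1$ for all $i\in P(t)$, whether $i$ is a table or a switch. The clauses~\eqref{eq:clause} for $t$ and $b=\hat a_t$ therefore force $T_{t,\hat a_t}$ to be true. For $t=0$ this contradicts the falsity of $\chi$. For $t\neq0$ it means $\hat a_t=a_t$, which contradicts $F_t$. Thus the universal player wins.

Now suppose that $\chi$ is true. The existential player maintains a \emph{target} $(t,b)$ such that $T_{t,b}$ is true, and $t=0$ or $b\neq a_t$. The first target is a true term of $\chi$. At each rank, the player sets $a_i=b_i$ for the tables $i\in P(t)$ of that rank, and sets the other addresses of that rank arbitrarily. If the universal player answers with $u_{i,b'}=1$ for some table $i$ of that rank and some $b'\neq a_i$, then one such pair $(i,b')$ becomes the new target.

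Let $(t,b)$ be the target after rank $R$. It has been the target at all ranks larger than that of $t$. By (a), every table $i\in P(t)$ therefore satisfies $a_i=b_i$, and $u_{i,b'}=0$ for all $b'\neq b_i$. In the last block, the existential player sets $a_i=b_i$ and $u_{i,b_i}=1$ for the switches $i\in P(t)$, and sets all other variables to $0$. Then $\hat a_t=b$, so $F_t$ holds. A clause~\eqref{eq:clause} belonging to a table other than $t$ is satisfied by the literal of one of its switches, by (b). A clause belonging to $t$ and an index $b'\neq b$ is satisfied by $\overline{u_{i,b'_i}}$, for any $i\in P(t)$ with $b'_i\neq b_i$. A clause belonging to $t$ and $b$ is satisfied by $\lambda$. Thus the existential player wins.
\end{proof}

It remains to choose the layouts and to express $F$ by clauses.

\begin{lemma}\label{lem:encode}
Let $\chi$ be a DNF with $N\geq4$ terms and let $L=\lceil\log N\rceil$. In each of the following cases, one can compute in polynomial time a Q$d$-CNF that defines the same function as $\chi$ and has $k$ existential variables:
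\begin{enumerate}[(1)]
\item $d=3$ and $k=\bigoh(L^2/\log L)$;
\item $d\geq4$ is fixed and $L\leq k\leq L/\alpha_d+\bigoh(\log^2L)$;
\item $d\geq3$ and $q\geq1$ are fixed, $k=\Theta(N^{1/e_q})$, and the prefix is that of~\eqref{eq:open} with $j=q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The condition $F$ has a circuit of fan-in two and size $\bigoh(K)$. Indeed, reading $u_{i,a_i}$ for a switch $i$ takes $\bigoh(2^{\ell_i})$ gates, comparing $\hat a_t$ with $a_t$ takes $\bigoh(\ell_t+1)$ gates, and by (b) there are no more tables than switches. Introducing one variable per gate~\cite{Tseitin}, we can replace $F$ by a 3-CNF with $\bigoh(K)$ further variables in the last existential block. We do this in cases (1) and (3). In all three layouts below, $2^{\ell_0}$ lies between $N$ and $N^{\bigoh(1)}$, no node is longer than the root, and there are $\bigoh(L)$ nodes. So the construction takes polynomial time, and it is correct by Lemma~\ref{lem:layout}.

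\emph{Case (1).} Let $m=\lceil\log L\rceil$ and $R=\lceil L/m\rceil-1$. The tables are $0,\dots,R$, and table $t$ has rank $t$ and length $(R+1-t)m$. Its list consists of a switch of length $m$ and, if $t<R$, table $t+1$. Then $L\leq\ell_0\leq L+m$ and $2^m\leq2L$, so
\[
  K\leq R(L+m)+(R+1)(m+2^m)=\bigoh(L^2/\log L).
\]

\emph{Case (2).} Write $r=d-2$ and $\beta=\beta_d$. Put $\ell_t=\lfloor L\beta^{-t}\rfloor$ for all $t\geq0$, and let $R=\bigoh(\log L)$ be the last index with $\ell_R\geq1$. The tables are $0,\dots,R$, and table $t$ has rank $t$ and length $\ell_t$. Its list consists of the tables $t+1,\dots,\min\{t+r,R\}$ and one switch of length
\[
  \ell_t-(\ell_{t+1}+\dots+\ell_{t+r}).
\]
By~\eqref{eq:beta} we have $L\beta^{-t}=\sum_{i=1}^rL\beta^{-t-i}$, so this length lies in $\{0,\dots,r-1\}$. The addresses of the nodes in $P(0)$ alone have $L$ variables, and hence
\[
  L\leq K\leq L\sum_{t\geq1}\beta^{-t}+\bigoh(R)=L/\alpha_d+\bigoh(\log L).
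\]
Here we cannot afford $\bigoh(K)$ further variables for $F$, and use case (1) instead. The condition $F_0$ is a DNF with at most $2^r$ terms, one for each value of the address of its switch. For $t\neq0$, the condition $F_t$ is a DNF with at most $2^{r+1}\ell_t$ terms: a term additionally chooses a position where $\hat a_t$ and $a_t$ differ, and the bit of $a_t$ at that position. So $F$ is a DNF with $\bigoh(L)$ terms. By case (1), it is equivalent to a Q3-CNF $\cQ'.\phi'$ whose bound variables are fresh and include $\bigoh(\log^2L)$ existential ones. We output $\cQ\cQ'.(\phi\wedge\phi')$.

\emph{Case (3).} Let $m=\lceil(\log N)/e_q\rceil$ and $R=q-1$. The layout is a tree in which every table of rank $\rho$ has length $e_{q-\rho}m$. For $\rho<q-1$, its list consists of $d-2$ new tables of rank $\rho+1$ and one switch of length $m$. For $\rho=q-1$, its list consists of $d-1$ switches of length $m$. Condition (c) holds by~\eqref{eq:eq}. There are constantly many nodes, so $K=\Theta(2^m)=\Theta(N^{1/e_q})$, and the prefix has $R+1=q$ existential blocks.
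\end{proof}

\begin{theorem}\label{thm:lower}
Assume the ETH, and let $k$ denote the number of existential variables.
\begin{enumerate}[(1)]
\item There is an $\varepsilon>0$ such that 3-QBFSAT cannot be solved in time $2^{2^{\varepsilon\sqrt{k\log k}}}|\phi|^{\bigoh(1)}$.
\item For every $d\geq4$ there is a constant $C$ such that $d$-QBFSAT cannot be solved in time $2^{2^{\alpha_dk-C\log^2k}}|\phi|^{\bigoh(1)}$.
\item For all $d\geq3$ and $q\geq1$, $d$-QBFSAT with $q$ rounds cannot be solved in time $2^{o(k^{e_q})}|\phi|^{\bigoh(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The negation of a 3-CNF with $N\geq4$ clauses is a DNF $\chi$ with $N$ terms. Apply the corresponding case of Lemma~\ref{lem:encode} to $\chi$, and quantify the free variables universally in front. The resulting closed formula has size $N^{\bigoh(1)}$, and it is true exactly when the 3-CNF is unsatisfiable. It suffices to check that each of the stated running times is $2^{o(N)}$.

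In (1) we have $\sqrt{k\log k}\leq c'L$ for some constant $c'$. With $\varepsilon=1/(2c')$ we get $2^{\varepsilon\sqrt{k\log k}}\leq2^{L/2}=o(N)$. In (2) we have $k\geq L$ and $\alpha_dk\leq L+c'\log^2L$ for some constant $c'$. With $C=c'+1$ we get $2^{\alpha_dk-C\log^2k}\leq2^{L-\log^2L}=o(N)$. In (3) the formula has $q$ rounds and $k^{e_q}=\Theta(N)$.
\end{proof}

The case $q=1$ of part (3) is due to Grigorjew and Lampis~\cite{GL26}. Observe also that Lemma~\ref{lem:encode} applies to $\chi=z_1\vee\dots\vee z_N$, which has width $N$. Hence our bounds on the width are tight without any complexity assumption: $\log w_3(k)=\Theta(\sqrt{k\log k})$, and $\log w_d(k)=\alpha_dk\pm\bigoh(\log^2k)$ for $d\geq4$.

\section{Discussion}\label{sec:disc}

In this paper we determined, under the ETH, how the complexity of $d$-QBFSAT grows with the number of existential variables, both for arbitrary prefixes and for any fixed number of rounds. In every case the answer is governed by one combinatorial quantity, the largest clause that $k$ existential quantifiers can express using clauses of size $d$ and arbitrarily many universal quantifiers.

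Some lower-order questions remain. For $d=3$ we have not determined the constant in front of $\sqrt{k\log k}$. For $d\geq4$, the term $\log^2k$ in the upper bound comes from counting types at each level of the recurrence, and it is natural to ask whether $w_d(k)$ is in fact within a polynomial factor of $2^{\alpha_dk}$. For QCSP, the binary encoding increases the arity, and a direct treatment of larger domains may well beat Corollary~\ref{cor:qcsp}. Finally, Lemma~\ref{lem:isolate} relies on the linear order of the prefix. It would be interesting to know whether it has a counterpart for dependency QBF, an extension already suggested in~\cite{ELOOPR24}.

\begin{thebibliography}{99}

\bibitem{AS16}
N.~Alon and J.~H. Spencer.
\newblock \emph{The Probabilistic Method}.
\newblock Wiley, 4th edition, 2016.

\bibitem{APT79}
B.~Aspvall, M.~F. Plass, and R.~E. Tarjan.
\newblock A linear-time algorithm for testing the truth of certain quantified Boolean formulas.
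\newblock \emph{Information Processing Letters}, 8(3):121--123, 1979.

\bibitem{AO14}
A.~Atserias and S.~Oliva.
\newblock Bounded-width QBF is PSPACE-complete.
\newblock \emph{Journal of Computer and System Sciences}, 80(7):1415--1429, 2014.

\bibitem{handbook}
A.~Biere, M.~Heule, H.~van Maaren, and T.~Walsh, editors.
\newblock \emph{Handbook of Satisfiability}.
\newblock IOS Press, 2nd edition, 2021.

\bibitem{Bol65}
B.~Bollob\'as.
\newblock On generalized graphs.
\newblock \emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 16:447--452, 1965.

\bibitem{CCC06}
L.~Cai, S.~M. Chan, and S.~O. Chan.
\newblock Random separation: A new method for solving fixed-cardinality optimization problems.
\newblock In \emph{IWPEC 2006}, pages 239--250.

\bibitem{Chen04}
H.~Chen.
\newblock Quantified constraint satisfaction and bounded treewidth.
\newblock In \emph{ECAI 2004}, pages 161--165.

\bibitem{book}
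M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\newblock \emph{Parameterized Algorithms}.
\newblock Springer, 2015.

\bibitem{ER60}
P.~Erd\H{o}s and R.~Rado.
\newblock Intersection theorems for systems of sets.
\newblock \emph{Journal of the London Mathematical Society}, 35:85--90, 1960.

\bibitem{ELOOPR24}
L.~Eriksson, V.~Lagerkvist, S.~Ordyniak, G.~Osipov, F.~Panolan, and M.~Rychlicki.
\newblock Solving quantified Boolean formulas with few existential variables.
\newblock In \emph{IJCAI 2024}, pages 1889--1897. arXiv:2405.06485.

\bibitem{backdoors}
L.~Eriksson, V.~Lagerkvist, S.~Ordyniak, G.~Osipov, F.~Panolan, and M.~Rychlicki.
\newblock Backdoors for quantified Boolean formulas.
\newblock arXiv:2604.15927, 2026.

\bibitem{GL26}
A.~Grigorjew and M.~Lampis.
\newblock $d$-QBF with few existential variables revisited.
\newblock In \emph{SAT 2026}, LIPIcs, article 18. arXiv:2603.08826.

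\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
\newblock Which problems have strongly exponential complexity?
\newblock \emph{Journal of Computer and System Sciences}, 63(4):512--530, 2001.

\bibitem{LM17}
M.~Lampis and V.~Mitsou.
\newblock Treewidth with a quantifier alternation revisited.
\newblock In \emph{IPEC 2017}, LIPIcs 89, pages 26:1--26:12.

\bibitem{NSS95}
M.~Naor, L.~J. Schulman, and A.~Srinivasan.
\newblock Splitters and near-optimal derandomization.
\newblock In \emph{FOCS 1995}, pages 182--191.

\bibitem{Tseitin}
G.~S. Tseitin.
\newblock On the complexity of derivation in propositional calculus.
\newblock In \emph{Studies in Constructive Mathematics and Mathematical Logic, Part II}, pages 115--125, 1968.

\end{thebibliography}

\end{document}
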